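\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

\title{Embedded Cobordism Categories and Corrugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

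\begin{document}

\begin{abstract}
Randal-Williams \cite{RW} has shown that the classifying space of the category
of cobordisms inside a manifold $M$ is a space of sections of a bundle of Thom
spaces over $M$. His proof rests on Gromov's $h$-principle for micro-flexible
sheaves. We give an elementary proof, for all $M$ and all tangential
structures, in which an explicit trigonometric formula takes the place of both
micro-flexibility and the $h$-principle.
\end{abstract}
\maketitle

\section{Introduction}

The closed $(d-1)$-dimensional submanifolds of a manifold $M$ are the objects
of a topological category, whose morphisms are cobordisms embedded in
$[a,b]\times M$. If $\theta:\X\to\Gr_d(\bR^\infty)$ is a Serre fibration, one
may ask that all these manifolds carry a \textit{$\theta$-structure}, meaning a
bundle map to $\theta^*\gamma_d$. This gives a category $\cC_\theta(M)$. Its
classifying space was computed by Galatius, Madsen, Tillmann and Weiss
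\cite{GMTW} for $M=\bR^\infty$, and by Randal-Williams \cite{RW} for all
finite-dimensional $M$.

To state the result, write $\Gr_d^\theta(E)$ for the space of $d$-planes with
$\theta$-structure in a vector space $E$, and put
$$T_\theta(E):=\Th\big(\gamma_d^\perp\to\Gr_d^\theta(\bR\oplus E)\big),\qquad
T_\theta^{fib}(TM):=Fr(M)\times_{GL_n(\bR)}T_\theta(\bR^n).$$

\begin{MainThm}[Randal-Williams]\label{Main}
For every Serre fibration $\theta:\X\to\Gr_d(\bR^\infty)$ and every smooth
$n$-manifold $M$, compact or not and with or without boundary, there is a weak
homotopy equivalence
$$B\cC_\theta(M)\simeq\Gamma_c\big(T_\theta^{fib}(TM)\to M\big)$$
with the space of compactly supported sections.
\end{MainThm}

For $M=\bR^n$ the right-hand side is $\Omega^nT_\theta(\bR^n)$. This case is
treated by Galatius \cite{Gal} (without tangential structures), by Ayala
\cite{Ayala}, and by Galatius and Randal-Williams \cite{GRW}, who deloop one
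coordinate at a time. For general $M$, the proof in \cite{RW} extends the
topological sheaf of submanifolds of \cite{GRW} to all manifolds, shows that it
is micro-flexible, applies Gromov's $h$-principle \cite[\S2.2]{Gromov}, and
passes to a colimit over compact submanifolds of $M$. Schommer-Pries \cite{SP}
has since simplified the topology and the comparison with the category, while
keeping the scanning theorem of \cite{RW} as an input. We know of no earlier
written proof for general $M$ which avoids Gromov's theorem.

\vspace{2ex}

Let us describe the proof given here. A section amounts to a germ $W_y$ of a
submanifold of $\bR\times M$ at each point $(0,y)$, and the whole difficulty is
to assemble these germs into one submanifold. The obvious candidate is
\begin{equation}\label{eq:idea}
\{\,z \mid z\in W_{g(z)}\,\},
\end{equation}
where $g:\bR\times M\to M$ is the projection. This need not be a manifold,
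because the index $g(z)$ moves as fast as $z$ does. It is a manifold wherever
$dg$ is small. But along a sufficiently corrugated copy of $\{0\}\times M$, the
projection can be approximated by a map $g$ with $dg$ as small as we please.
Using this $g$ in \eqref{eq:idea} assembles all the germs at once.

The construction depends on the germs only through their support and one small
constant, and it does nothing to germs which already come from a single
submanifold. It therefore handles parameters, relative conditions and compact
supports with no further work. We need no handle decomposition or exhaustion of
$M$, no lifting property for restriction maps, and no topology on a set of
non-compact submanifolds. Beyond basic differential topology, we use only the
standard charts on spaces of compact submanifolds and the two simplicial facts
recalled in \S\ref{sec:models}.

\vspace{2ex}

The ingredients have the following origins. The existence of $g$ is a special
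case of the holonomic approximation theorem of Eliashberg and Mishachev
\cite{EM}, known as the mountain path problem, and the idea of corrugating in
one coordinate after another is taken from their proof. When $M$ is an
interval, Massot and Theilli\`ere \cite{MT} solve this problem explicitly.
Along the corrugated graph, our formula \eqref{eq:formula} is theirs up to a
change of phase. We prove the case we need from scratch. Germs indexed by the
points of $M$ are Gromov's formal sections, and letting the parameter of a
family depend on the ambient point is a device used in \cite[\S5]{RW},
following \cite{Gal}. The poset models of \S\ref{sec:poset} and the
linearisation of \S\ref{sec:sections} are adapted from \cite{GMTW,Gal,GRW,RW},
and are proved here in full. What seems to be new is the observation that one
mountain path, used as the index in \eqref{eq:idea}, proves the scanning
theorem.

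\subsection{Outline}
In \S\ref{sec:category} we fix conventions for the two sides of Theorem
\ref{Main}. In \S\ref{sec:families} we introduce families of submanifolds of
$\bR\times M$ and families of germs. In \S\ref{sec:poset} we compare the former
with $B\cC_\theta(M)$. In \S\ref{sec:corrugation} we construct the corrugation,
and in \S\ref{sec:scanning} we use it to compare submanifolds with germs; these
two sections are the heart of the paper. In \S\ref{sec:sections} we compare
germs with sections and deduce Theorem \ref{Main}.

\section{The cobordism category and the space of sections}\label{sec:category}

Objects and morphisms of $\cC_\theta(M)$ lie in the interior of $M$.
Correspondingly, sections are required to be trivial over $\partial M$, as in
\cite[\S6]{RW}, and by pushing along a collar we may take their supports to lie
in the interior. So we replace $M$ by its interior. We embed it as a closed
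submanifold of some $\bR^k$ and give it the induced metric. Put
$V:=\bR\times M$, with the product metric, and write its points as $z=(t,m)$.

\subsection{The category}
An object of $\cC_\theta(M)$ is a real number $a$ together with a closed
$(d-1)$-manifold $X\subset M$ and a $\theta$-structure on $\bR\oplus TX$. A
non-identity morphism from $(a,X)$ to $(b,X')$, where $a<b$, is a compact
cobordism $W\subset[a,b]\times M$ which is a cylinder near each end, together
with a $\theta$-structure extending the given ones. After rescaling $[a,b]$ to
$[0,1]$, the morphisms of a given diffeomorphism type form the space
$$\{a<b\}\times\big(\Emb(W,[0,1]\times M)\times_{\Diff(W)}
\Bun(TW,\theta^*\gamma_d)\big).$$
Here embeddings and diffeomorphisms are collared, and one takes the colimit
over collar sizes. Objects are topologised in the same way, and the identity
morphisms form a separate copy of the space of objects.

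Let $N_p$ be the space of chains of $p$ composable non-identity morphisms, with
$N_0$ the space of objects. The nerve is obtained from the semi-simplicial
space $N_\bullet$ by freely adjoining degeneracies, so
$B\cC_\theta(M)=\|N_\bullet\|$.

\subsection{The sections}
A point of $T_\theta(T_yM)$ is either the basepoint $\emptyset$, or an affine
$d$-plane $A=L+v\subset\bR\oplus T_yM$, with $v\perp L$, together with an
element of $\Bun(L,\theta^*\gamma_d)$. We write $|A|=|v|$ and
$|\emptyset|=\infty$. The space $\Gamma_c$ of Theorem \ref{Main} is the
colimit, over compact $K\subset M$, of the spaces of sections which equal
$\emptyset$ outside $K$.

\begin{rem}
In \cite{RW} the space $\Gr_d^\theta$ is written as a fibre product with $\X$.
This is a weakly equivalent subspace of ours: over a plane $L$ it is a fibre of
the Serre fibration $\Bun(L,\theta^*\gamma_d)\to\Bun(L,\gamma_d)$, whose base
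is contractible. We use bundle maps because they carry the action of
$GL_n(\bR)$ which the statement of the theorem requires.
\end{rem}

\section{Families of manifolds}\label{sec:families}

\subsection{Recollections on simplicial sets}\label{sec:models}
We describe homotopy types by their families, in the spirit of
\cite{Gromov,MW}. Throughout, $P$ denotes a compact polyhedron. A
\textit{model} is a contravariant functor $\mathcal A$ from compact polyhedra
and continuous maps to sets, such that compatible elements over a finite cover
by subpolyhedra glue uniquely. A \textit{homotopy} is an element of
$\mathcal A(P\times[0,1])$. A space is regarded as the model consisting of the
continuous maps into it.

As a simplex retracts onto each of its horns, $\mathcal A(\Delta^\bullet)$ is a
Kan complex. We write $|\mathcal A|$ for its realisation, and call a map of
models an \textit{equivalence} if it realises to a weak homotopy equivalence.
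The usual description of the relative homotopy groups of Kan complexes gives
the following criterion.

\begin{itemize}
\item[$(*)$] A map $\phi:\mathcal A\to\mathcal B$ is an equivalence provided
that, for each disc $P$ with boundary $Q$, every pair
$(\alpha,\beta)\in\mathcal A(Q)\times\mathcal B(P)$ with
$\phi(\alpha)=\beta|_Q$ is homotopic through such pairs to one which comes from
an element of $\mathcal A(P)$.
\end{itemize}

We use two further standard facts. The \textit{realisation lemma} says that a
levelwise weak equivalence of semi-simplicial spaces, or of bisimplicial sets,
realises to a weak equivalence (\cite[Theorem 2.2]{ERW}, \cite[IV.1]{GJ}).
\textit{Simplicial approximation} says that every relative homotopy class of a
pair of simplicial sets is represented by a simplicial map from an ordered
triangulation of a disc and its boundary (apply Kan's functor
$\mathrm{Ex}^\infty$, \cite[III.4]{GJ}).

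\subsection{Submanifolds and germs}
A map defined on an open subset of the product of $P$ with a manifold will be
called \textit{smooth} if its derivatives of all orders in the manifold
directions exist and are jointly continuous. We never differentiate in the
variable $x\in P$.

\begin{defn}
A \textit{family} in an open set $U\subset P\times V$ is a relatively closed
subset $W\subset U$ which, near each of its points, is the zero set of a smooth
map $F(x,z)\in\bR^{n+1-d}$ with $\partial_zF$ surjective, together with a
$\theta$-structure on the vector bundle $\ker\partial_zF\to W$. We write
$W_x\subset V$ for its fibres.

An \textit{indexed family} in an open set $U\subset P\times M\times V$ is
defined in the same way, using equations $F(x,y,z)$ which are smooth in $(y,z)$
and have $\partial_zF$ surjective. We write $W_{x,y}\subset V$ for its fibres.
\end{defn}

Families pull back along maps of polyhedra. They also pull back along open
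embeddings in the variable $z$, the $\theta$-structure being carried by the
derivative.

\begin{defn}
Let $D(P)$ be the set of families in $P\times V$ which are contained in
$P\times\bR\times K$ for some compact $K\subset M$. Let $G(P)$ be the set of
germs along
$$Z:=\{(x,y,(0,y))\}\subset P\times M\times V$$
of indexed families $W$ such that $W\cap Z$ is compact. The \textit{scanning
map} $j:D\to G$ is given by $j(W)_{x,y}=W_x$.
\end{defn}

Both $D$ and $G$ are models: by the implicit function theorem a family is
locally the graph of a smooth function in suitable coordinates on $V$, and
these functions glue.

To specify an element of $G(P)$ it is enough to give an indexed family $W$ in
\emph{any} open set $U$ such that $W\cap Z$ is compact, and to declare it empty
near the remaining points of $Z$. Indeed, if $C\subset U$ is a compact
neighbourhood of $W\cap Z$ with frontier $\partial C$, then $W\cap\Int C$ is an
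indexed family in the complement of $W\cap\partial C$, which is a neighbourhood
of $Z$.

Finally we describe the nerve in these terms. Say that $W\in D(P)$ is
\textit{cylindrical near} a function $a:P\to\bR$ if there is an $\epsilon>0$
such that the underlying manifold of each $W_x$ is a cylinder in the
$t$-direction over $|t-a(x)|<\epsilon$.

\begin{lem}\label{lem:nerve}
Attaching half-infinite cylinders identifies $N_p(P)$ with the set of tuples
$(W,a_0<\dots<a_p)$ in which the $a_i:P\to\bR$ are continuous, $W\in D(P)$ is
cylindrical near each $a_i$, and both $W$ and its $\theta$-structure are
independent of $t$ for $t\le a_0$ and for $t\geq a_p$.
\end{lem}
\begin{proof}
It is enough to consider objects, or single cobordisms rescaled to lie in
$[0,1]\times M$. Because of the colimit topology, a compact set of cobordisms
has a common collar size. The submanifolds near a given one $W_{x_0}$ are the
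graphs of small sections of its normal bundle, and these graphs locally
trivialise $\Emb\to\Emb/\Diff$ (\cite[Theorem 44.1]{KM}, \cite[\S2.1]{GMTW}).
They respect collars, since the metric is a product. So $x\mapsto W_x$ is
continuous precisely when there is a common collar size, the $W_x$ are locally
the graphs of sections varying continuously in the $C^\infty$ topology, and the
$\theta$-structures are jointly continuous. By the implicit function theorem,
the last two conditions say that the $W_x$ form a family with compact total
space.
\end{proof}

\section{Poset models}\label{sec:poset}

In this section we compare the category with $D$.

\begin{thm}\label{thm:poset}
There is a weak homotopy equivalence $B\cC_\theta(M)\simeq|D|$.
\end{thm}

\begin{defn}
A \textit{cut} of $W\in D(P)$ is a continuous function $a:P\to\bR$ such that
each $a(x)$ is a regular value of $t:W_x\to\bR$. Let $D_p^\pitchfork(P)$ be the
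set of tuples $(W,a_0<\dots<a_p)$ of an element of $D(P)$ and $p+1$ cuts, the
inequalities holding at every point of $P$. Let $D_p^\perp(P)$ be the subset
where $W$ is cylindrical near each $a_i$.
\end{defn}

These are semi-simplicial models, whose face maps forget cuts. There are maps
$$N_\bullet\lla D_\bullet^\perp\lra D_\bullet^\pitchfork\lra D,$$
of which the first restricts $W$ to $a_0\le t\le a_p$ and the last forgets all
the cuts. Theorem \ref{thm:poset} follows from the next two propositions and
the realisation lemma.

\begin{prop}
The maps $D_p^\perp\to D_p^\pitchfork$ and $D_p^\perp\to N_p$ are equivalences.
\end{prop}
\begin{proof}
Let $W\in D(P)$. Let $\varphi(x,t)$ be a smooth real function with
$c:=\partial_t\varphi\geq0$, such that $\varphi(x,t)$ is a regular value for
$W_x$ whenever $c=0$. We claim that
$$\varphi^*W:=\{(x,t,m)\mid(\varphi(x,t),m)\in W_x\}$$
is again a family. It has local equations $F(x,\varphi(x,t),m)$. Their
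$z$-derivatives are clearly surjective where $c>0$, and where $c=0$ regularity
says that $\partial_mF$ is already surjective. If $L\subset\bR\oplus T_mM$ is
the old tangent plane, the new one is $L'=\{(\tau,\xi)\mid(c\tau,\xi)\in L\}$.
A vector $(\tau,\xi)\in L'\cap L^\perp$ has $c\tau^2+|\xi|^2=0$. So $\xi=0$,
and also $\tau=0$, either because $c>0$ or by regularity. Hence orthogonal
projection $L'\to L$ is an isomorphism, and we use it to give $\varphi^*W$ a
$\theta$-structure.

For the first map, take $(W,a_0,\dots,a_p)\in D_p^\pitchfork(P)$ and
$\epsilon>0$ with $4\epsilon<a_{i+1}-a_i$ for all $i$. Choose a smooth
$\kappa_0:\bR\to\bR$ which is zero on $[-\epsilon,\epsilon]$, has positive
derivative elsewhere, and is the identity outside $[-2\epsilon,2\epsilon]$. Let
$\kappa(x,t)$ be $a_i+\kappa_0(t-a_i)$ where $|t-a_i|\le2\epsilon$, and $t$
elsewhere. Put $\varphi_u=(1-u)t+u\kappa$. Each $\varphi_u$ fixes the $a_i$, so
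$\varphi_u^*W$ is a homotopy in $D_p^\pitchfork$. It ends in $D_p^\perp$, and
stays in $D_p^\perp$ over any subpolyhedron where it starts there. Thus $(*)$
applies.

By Lemma \ref{lem:nerve}, the second map is a retraction onto
$N_p\subset D_p^\perp$. Repeat the construction with
$\kappa(x,t)=\max(a_0,\min(t,a_p))$. Now $\varphi_u$ fails to be smooth at
$t=a_0$ and $t=a_p$. But near these levels $\varphi_u^*W$ is the same cylinder
as $W$ and $L'=L$, so it is still a family with a continuous
$\theta$-structure. This gives a homotopy from the identity to the retraction,
which is constant on $N_p$.
\end{proof}

\begin{prop}
The map $\big\|\,p\mapsto|D_p^\pitchfork|\,\big\|\to|D|$ is a weak homotopy
equivalence.
\end{prop}
\begin{proof}
For $W\in D(P)$ the projection $W\to P\times\bR$ is proper, so the set of pairs
$(x,a)$ with $a$ a regular value for $W_x$ is open. This has two consequences.
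Firstly, by Sard's theorem, $W$ has a cut over a neighbourhood of each point of
$P$. Secondly, if $a$ and $b$ are cuts, then so is $\max(a,b)+\epsilon$ for
small $\epsilon>0$. So the poset of cuts of $W$, if it is not empty, is
directed and hence contractible.

Let $D'\subset D(\Delta^\bullet)$ be the simplicial subset of those families
which admit a cut. For fixed $q$, the space
$\|D_\bullet^\pitchfork(\Delta^q)\|$ is the disjoint union, over $W\in D'_q$,
of the classifying spaces of the posets of cuts. By the realisation lemma our
map is therefore a weak equivalence onto $|D'|$.

It remains to see that $|D'|\to|D|$ is a weak equivalence, which is the usual
small simplices argument. By simplicial approximation, a relative homotopy
class is represented by a family $W$ over a triangulated disc $P$ which has a
cut over each simplex of $\partial P$. After enough barycentric subdivisions,
$W$ has a cut over every simplex. Triangulate $P\times[0,1]$ with the original
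triangulation at one end and the subdivided one at the other, so that
$\sigma\times[0,1]$ is a subcomplex for each original simplex $\sigma$. The
pullback of $W$ gives a homotopy of maps $(P,\partial P)\to(|D|,|D'|)$ ending
at a map into $|D'|$.
\end{proof}

\section{Corrugations}\label{sec:corrugation}

We first approximate the projection $V\to M\subset\bR^k$ by a map with small
derivative.

\begin{lem}\label{lem:corrugation}
Let $K\subset M$ be compact and $\epsilon>0$. There are smooth maps
$f:M\to\bR$ and $g:V\to\bR^k$ such that, for every $y\in K$ and $z=(f(y),y)$,
$$|f(y)|<\epsilon,\qquad|g(z)-y|<\epsilon,\qquad|dg_z|<\epsilon.$$
\end{lem}
\begin{proof}
After decreasing $\epsilon$, it is enough to obtain the inequalities for each
coordinate $g_i$ separately. Start with $f=0$, and suppose that they hold for
$f$ and $g_1,\dots,g_{i-1}$. By compactness there is a $\delta>0$ such that
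they continue to hold when $f$ is replaced by any $\tilde f$ with
$|\tilde f-f|\le\delta$. Let $\phi$ be the $i$th coordinate function of $M$,
regarded also as a function on $V$, and let $\tau(t,m)=(t-f(m))/\delta$. For
$\omega>0$ put
\begin{equation}\label{eq:formula}
\tilde f=f+\delta\sin\omega\phi,\qquad
g_i=\phi+\frac1\omega\,(2\tau-\sin\omega\phi)\cos\omega\phi.
\end{equation}
Then
$$dg_i=2\,(\sin\omega\phi-\tau)\sin(\omega\phi)\,d\phi
+\frac2\omega\cos(\omega\phi)\,d\tau.$$
On the graph of $\tilde f$ we have $\tau=\sin\omega\phi$, and so
$|g_i-\phi|\le1/\omega$ and $|dg_i|\le2|d\tau|/\omega$. The form
$d\tau=(dt-df)/\delta$ is bounded on $\bR\times K$ and does not depend on
$\omega$. Taking $\omega$ large completes the inductive step.
\end{proof}

Next we check that a map with small derivative may be substituted for the
index. At a point of an indexed family $W$, with local equation $F$ and tangent
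plane $L=\ker\partial_zF$, define
$$\nu:=(\partial_zF|_{L^\perp})^{-1}\circ\partial_yF:T_yM\lra L^\perp.$$
Up to sign, this is the normal velocity of $W_{x,y}$ as $y$ varies. It does not
depend on $F$, and is continuous on $W$.

\begin{lem}\label{lem:substitution}
Let $W$ be an indexed family in $U$ with $|\nu|\le\Lambda$. Let
$\gamma_u(y,z)\in M$ be a smooth map defined on an open subset of
$[0,1]\times M\times V$. On the open set where $(x,\gamma_u(y,z),z)\in U$ and
$\Lambda|\partial_z\gamma_u|<1$, the formula
$$W^u_{x,y}:=\{z\mid z\in W_{x,\gamma_u(y,z)}\}$$
defines an indexed family parametrised by $P\times[0,1]$. It agrees with $W$,
including the $\theta$-structure, for those $u$ such that
$\gamma_u(y,z)\equiv y$, and for those $x$ such that the $W_{x,y}$ are all
restrictions of a single $\theta$-manifold.
\end{lem}
\begin{proof}
A local equation is $F(x,\gamma_u(y,z),z)$. Its $z$-derivative, followed by the
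isomorphism $(\partial_zF|_{L^\perp})^{-1}$, is
$$\mathrm{pr}_{L^\perp}+\nu\circ\partial_z\gamma_u:T_zV\lra L^\perp.$$
The second term has norm less than $1$, so this map restricts to an isomorphism
of $L^\perp$. It is therefore surjective, and its kernel $L'$ meets $L^\perp$
trivially. So orthogonal projection $L'\to L$ is an isomorphism, and we pull
back the $\theta$-structure along it. In the two cases mentioned the manifold
is unchanged, so $L'=L$ and the projection is the identity.
\end{proof}

\section{Applying the corrugation}\label{sec:scanning}

\begin{thm}\label{thm:scanning}
The scanning map $j:D\to G$ is an equivalence.
\end{thm}
\begin{proof}
We verify $(*)$. Let $Y\in D(Q)$ and $W\in G(P)$ satisfy $j(Y)=W|_Q$. Choose a
compact $K\subset M$ such that $Y\subset Q\times\bR\times\Int K$, and such that
$(0,y)\in W_{x,y}$ only if $y\in\Int K$. Represent $W$ on $P\times O$, where
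$O\subset M\times V$ is an open neighbourhood of $\{(y,(0,y))\mid y\in K\}$. By
compactness we may take $O$ so small that $|\nu|$ is bounded by some $\Lambda$,
and that $W_{x,y}$ is the restriction of $Y_x$ whenever $x\in Q$.

Let $r$ be a smooth retraction onto $M$ of a neighbourhood of $M$ in $\bR^k$.
Take $f$ and $g$ from Lemma \ref{lem:corrugation}, and for $u\in[0,1]$ define
$$h_u(t,m)=(t+uf(m),m),\qquad\gamma_u(y,z)=r\big((1-u)y+ug(z)\big).$$
For $y\in K$ write $z_u=h_u(0,y)$ and $y_u=\gamma_u(y,z_1)$. As
$\epsilon\to0$ we have $z_u\to(0,y)$, $y_u\to y$ and
$\partial_z\gamma_u(y,z_1)\to0$, uniformly in $u$ and $y$. So we may fix
$\epsilon$ such that, for all $y\in K$ and $u,u'\in[0,1]$,
\begin{enumerate}[(i)]
\item $y_u$ is defined and $(y_u,z_{u'})\in O$,
\item $\Lambda|\partial_z\gamma_u(y,z_1)|<1$,
\item if $y\in\partial K$ then $z_{u'}\notin W_{x,y_u}$ for all $x\in P$.
\end{enumerate}

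We now deform the pair $(Y,W)$ in three steps. In the first two we give the
germs at $(0,y)$ for $y\in K$. By (iii) they are empty for $y\in\partial K$, so
they extend by empty germs to homotopies in $G$.

\textit{Shear.} By (i), the pairs $(h_u^{-1}Y_x,\ h_u^{-1}W_{x,y})$ form a
homotopy from $(Y,W)$ to $(h_1^{-1}Y,h_1^{-1}W)$.

\textit{Substitute.} By (i), (ii) and Lemma \ref{lem:substitution}, the germs
$$h_1^{-1}\{z\mid z\in W_{x,\gamma_u(y,z)}\}$$
form a homotopy in $G$. It starts at $h_1^{-1}W$ and is constant over $Q$, so
we keep $h_1^{-1}Y$ fixed. At $u=1$ we obtain the germs of
$$\widetilde Y_x:=h_1^{-1}\{z\mid z\in W_{x,r(g(z))}\},$$
\emph{which does not involve $y$}. For small $\rho>0$ this formula defines a
family near $P\times[-\rho,\rho]\times K$ which misses
$P\times[-\rho,\rho]\times\partial K$. Its part over $K$ therefore gives a
family $\widetilde Y$ in $P\times(-\rho,\rho)\times M$, which over $Q$ is the
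restriction of $h_1^{-1}Y$.

\textit{Stretch.} Choose a diffeomorphism $\psi:\bR\to(-\rho,\rho)$ which is
the identity near $0$. Pull back $h_1^{-1}Y$ along the open embeddings
$(t,m)\mapsto((1-u)t+u\psi(t),m)$. This does not change its image under $j$, so
we keep the element of $G(P)$ fixed. The resulting pair comes from
$(\psi\times\mathrm{Id})^{-1}\widetilde Y\in D(P)$, as required.
\end{proof}

\section{Germs and sections}\label{sec:sections}

An element $s\in\Gamma_c(P)$ is a compactly supported section over $P\times M$.
The sets $\{|s|\le\rho\}$, for $0<\rho<\infty$, are compact, and so form a
basis of neighbourhoods of the \textit{zero set} $\{|s|=0\}$. Let
$S(P)\subset\Gamma_c(P)$ consist of the sections whose underlying affine plane
is a smooth function of $(x,y)$ near the zero set. This defines a model $S$.

\begin{prop}\label{prop:smooth}
The inclusion $S\to\Gamma_c$ is an equivalence.
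\end{prop}
\begin{proof}
Let $P$ be a disc with boundary $Q$, and let $s\in\Gamma_c(P)$ be such that
$s|_Q$ is smooth on $\{|s|<\rho\}$. Choose a smooth $\chi:P\times M\to[0,1]$
which is $1$ on $\{|s|\le\rho\}$ and has compact support in $\{|s|<\infty\}$.
The affine $d$-planes in $\bR\oplus TM$ form a smooth fibre bundle over $M$,
which we give a fibrewise Riemannian metric. On $\{|s|<\infty\}$, approximate
the planes underlying $s$ by a smooth section $s'$ of this bundle. At time $u$,
move each plane a fraction $u\chi$ of the way along the shortest geodesic to
$s'$, carrying its $\theta$-structure by orthogonal projection.

If the approximation is close enough then this is defined, and it changes $|s|$
by less than $\rho$. So the zero sets remain inside the open set
$\{|s|<\rho\}$. On that set the homotopy is smooth over $Q$ and ends at $s'$,
so $(*)$ applies.
\end{proof}

Using the maps $(t,\xi)\mapsto(t,\exp_y\xi)$, we now regard elements of $G(P)$
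as germs, along the zero section, of families $W_{x,y}\subset\bR\oplus T_yM$.
An affine plane is a submanifold, so there is a map $S\to G$ given by
$W_{x,y}=s(x,y)$ near the zero set of $s$.

\begin{prop}\label{prop:linear}
The map $S\to G$ is an equivalence.
\end{prop}
\begin{proof}
Let $(s,W)\in S(Q)\times G(P)$ be a pair as in $(*)$, and choose a
representative of $W$. Write $w=(x,y)$, and let $Z_0$ be the compact set of
those $w$ with $0\in W_w$. For $w$ in a small compact neighbourhood $C$ of
$Z_0$, the manifold $W_w$ has a unique point $v=v(w)$ closest to $0$. It is a
smooth function of $w$ by the implicit function theorem, and vanishes exactly
on $Z_0$. Let $A(w)=v+T_vW_w$, with the $\theta$-structure of $W_w$ at $v$.
After shrinking $C$ we have $A=s$ on $C\cap(Q\times M)$.

We first magnify about $v$. For $w\in\Int C$ put
$$W^u_w=\{z\mid v+u(z-v)\in W_w\}\quad(0<u\le1),\qquad W_w^0=A(w).$$
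If $F$ is an equation for $W$ near $(w_0,0)$, where $w_0\in Z_0$, then
$$\int_0^1\partial_zF\big(w,v+\sigma u(z-v)\big)(z-v)\,d\sigma$$
is a smooth equation for $W^u$ near $(w_0,0)$ for all $u\in[0,1]$; for $u>0$ it
equals $u^{-1}F(w,v+u(z-v))$. Its $z$-derivative is
$\partial_zF(w,v+u(z-v))$. This is surjective, and shows that the tangent plane
of $W_w^u$ at $z$ is that of $W_w$ at $v+u(z-v)$, from which it inherits a
$\theta$-structure. Moreover $v$ is the point of $W^u_w$ closest to $0$ on the
segment from $v$ to $0$: for $u>0$ this is because $v$ is the point of $W_w$
closest to $0$, and for $u=0$ because $v\perp T_vW_w$. In particular
$0\in W_w^u$ if and only if $w\in Z_0$. So we have a homotopy in $G$ from
$W=W^1$ to the germ of $A$, and it is constant over $Q$.

It remains to extend $A$ to a global section. Choose $\rho>0$ such that
$|A|>\rho$ on $\partial C$ and $\{|s|\le\rho\}\subset C$. Let
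$\lambda:[0,\infty)\to[0,1]$ be continuous, equal to $1$ near $0$, and equal to
$0$ on $[\rho,\infty)$. Define a fibrewise homotopy of $T_\theta^{fib}(TM)$ by
$$c_u(L+v)=L+\frac{v}{1-u+u\lambda(|v|)},\qquad c_u(\emptyset)=\emptyset,$$
where a vanishing denominator gives $\emptyset$. The section $c_1A$, extended
by $\emptyset$ outside $C$, belongs to $S(P)$. It has the same germ as $A$, and
restricts to $c_1s$ over $Q$. As $c_us$ is a homotopy in $S$ from $s$ to $c_1s$
whose image in $G$ is constant, $(*)$ applies.
\end{proof}

Theorem \ref{Main} now follows from Theorems \ref{thm:poset} and
\ref{thm:scanning} and Propositions \ref{prop:smooth} and \ref{prop:linear},
which give weak homotopy equivalences
$$B\cC_\theta(M)\simeq|D|\overset{j}{\lra}|G|\lla|S|\lra
\Gamma_c\big(T_\theta^{fib}(TM)\to M\big).$$

\end{document}
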